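# Scaling of many-body localization transitions in quantum dots: Delocalization from rare regions of Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical disorder $W_c(n)$ of the many-body localization (MBL) transition is studied for a quantum dot of $n$ spins with random all-to-all interactions and single spin flips. Earlier work placed it between $n^{3/4}\ln^{1/2}n$ and $n\ln n$. We find that, at infinite time, it exceeds both bounds: $W_c(n)\gtrsim n^{3/2}/\ln^{5/2}n$. Flipping a small fraction of the spins cancels the fields on about $\ln n$ others and turns them into a chaotic core. We prove that configurations with such a core form a connected, energy-conserving network of nearly maximal entropy. We also prove that the leading-order amplitudes along and into this network do not cancel. Delocalization of typical states then follows from the standard assumptions of avalanche theory. For two-spin-flip and fermionic dots, the same mechanism suggests thresholds of at least $n^3$ and $n^5$, up to logarithms.

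## I. Introduction

Many-body localization is the failure of a disordered interacting system to thermalize at finite energy density [1,2]. Its simplest setting is a quantum dot (QD), where all degrees of freedom interact and localization occurs in Fock space only [3]. The critical disorder of a dot grows as a power of the number $n$ of spins or orbitals. The basic question is which power.

Existing answers come from counting resonances. Lower bounds locate the disorder at which a typical basis state acquires a resonant partner. Interaction-induced level shifts, known as spectral diffusion, then generate further resonances [4]. Upper bounds replace Fock space by a random regular graph (RRG) with the same coordination number [4,5]. For the single-spin-flip QD model of Ref. [6], Scoquart, Gornyi, and Mirlin [7] obtained

$$
n^{3/4}\ln^{1/2}n\;\lesssim\;W_c(n)\;\lesssim\;n\ln n ,\tag{1}
$$

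and suggested that the lower bound may be the true scaling.

Both estimates use the statistics of a typical basis state. However, the interaction field on a spin, which is of order unity in a typical state, reaches $\sqrt n$ in rare ones. We show that these rare states change the exponent:

$$
\boxed{\,W_c(n)\;\gtrsim\;\frac{n^{3/2}}{\ln^{5/2}n}\,}\tag{2}
$$

Up to logarithms, this improves the lower bound in Eq. (1) by a factor $n^{3/4}$ and exceeds the upper bound by $n^{1/2}$.

The idea that rare ergodic configurations can delocalize typical ones is due to De Roeck, Huveneers, Müller, and Schiulaz [8], who used it against mobility edges in extended systems. Our comparison of decay rates with level spacings is that of avalanche theory [9]. In an extended system, a typical state already contains an ergodic bubble somewhere. In a dot, the bubble has to be created by tunneling over a Hamming distance that grows as a power of $n$. It must also survive the level shifts caused by every later flip. Controlling these two effects is the new part of the argument.

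Equation (2) is a physical derivation, like the bounds (1), and not a mathematical theorem. It rests on the assumptions listed in Sec. II C. Propositions 1 and 2, which contain its model-specific part, are proved rigorously. We do not establish a matching upper bound.

Section II defines the model. In Sec. III we construct the network of rare states and bound its amplitudes, and in Sec. IV we derive Eq. (2). Section V discusses the phase diagram and other dots, and Sec. VI summarizes the results. The proofs are in the Appendices.

## II. Model

### A. QD model and imbalance

In terms of Pauli matrices, the Hamiltonian of Refs. [6,7] is

$$
\hat H=\frac12\sum_i\epsilon_iZ_i+\frac1{2\sqrt n}\sum_{i\ne j}Z_i\left(V^z_{ij}Z_j+V^x_{ij}X_j+V^y_{ij}Y_j\right).\tag{3}
$$

The fields $\epsilon_i$ are uniform in $[-W,W]$. The couplings are centered Gaussians, with variance 1 for $V^z$ and 2 for $V^{x,y}$. All these variables are independent.

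The ensemble is invariant under conjugation by any $X_i$, so we take the initial state $\alpha$ to have all spins up. The imbalance is then $\mathcal I(t)=n^{-1}\sum_i\langle Z_i(t)\rangle$. As in Ref. [7], the transition is located by $\overline{\mathcal I}_\infty=1/2$, where the bar denotes the disorder average. We consider $n\ll W\ll n^{3/2}$. According to Eq. (1), nearly all of this range should be localized.

### B. Core and outer spins

The *core* $C$ consists of the $l=\lceil\kappa\ln n\rceil$ spins with the smallest $|\epsilon_i|$, where the constant $\kappa\ge3$ is fixed later. The remaining *outer* spins have a configuration $s$, with $s_j=\pm1$. We write

$$
\hat H=\sum_s|s\rangle\langle s|\otimes\big[U(s)+\hat H_C(s)\big]+\hat T .
$$

Here $U(s)$ is the diagonal energy of the outer spins, and $\hat T$ flips one of them. The core Hamiltonian is

$$
\hat H_C(s)=\frac12\,\mathbf b(s)\cdot\boldsymbol\sigma+\frac1{2\sqrt n}\sum_{c\ne c'\in C}Z_c\left(V^z_{cc'}Z_{c'}+V^x_{cc'}X_{c'}+V^y_{cc'}Y_{c'}\right),\tag{4}
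$$

$$
\mathbf b(s)=\boldsymbol\epsilon_C+\frac1{\sqrt n}\sum_{j\notin C}s_j\mathbf u_j .\tag{5}
$$

The vector $\mathbf b\in\mathbb R^{3l}$ lists all field components on the core, and $\boldsymbol\epsilon_C$ lists the bare $z$ fields. The vectors $\mathbf u_j=(V^x_{jc},V^y_{jc},V^z_{jc}+V^z_{cj})_{c\in C}$ have independent Gaussian components of variance 2.

Define

$$
\omega=\sqrt{l/n}.
$$

Then $\hat H_C/\omega$ is itself the QD model, with $l$ spins and fields $\mathbf b/\omega$. We call $s$ *hot* if

$$
|\mathbf b(s)|\le B\,l/\sqrt n ,\tag{6}
$$

with a constant $B$. In a hot configuration, the root-mean-square field per spin of this smaller dot is at most $B$. Typical configurations are far from hot, since $|\boldsymbol\epsilon_C|\sim l^{3/2}W/n\gg1$.

The outer spins have $|\epsilon_j|\gtrsim lW/n$ and flip amplitudes $t_j\sim1$. Their virtual flips are controlled by

$$
\Theta^2=\sum_{j\notin C}\frac{|t_j|^2}{\epsilon_j^2}\sim\frac{n^2}{lW^2}\ll1 .\tag{7}
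$$

These flips change each core field by $\sim\Theta/\sqrt n\ll\omega$, which is negligible. They also produce a scalar self-energy $\Sigma(s)\simeq\sum_js_j|t_j|^2/\epsilon_j$. It can exceed $\omega$, so we keep it.

Let $E_C$ be the initial energy of the core. In configuration $s$, energy conservation leaves the core with

$$
e(s)=U(\alpha)-U(s)+\Phi(s),\qquad \Phi(s)=E_C+\Sigma(\alpha)-\Sigma(s),\tag{8}
$$

where $|\Phi|\ll W$.

### C. Assumptions

**(i) A weakly disordered dot is ergodic.** For $l\to\infty$ and bounded root-mean-square field, the model (4) obeys random-matrix theory and eigenstate thermalization [11] in the middle of its spectrum. This is the ergodic phase seen numerically in Refs. [6,7,10].

**(ii) The golden-rule criterion decides hybridization.** States merge into one ergodic system when the transition rates between them greatly exceed the level spacing. Additional weak couplings do not undo this [8,9].

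**(iii) Amplitudes for flipping outer spins may be estimated in lowest nonvanishing order.** The core is treated exactly. Only the logarithm of these amplitudes is needed, and only up to a constant factor.

## III. Hot network in Fock space

### A. Geometry

Fix $0<\eta<1/10$ and put $r=\lfloor\eta n/10\rfloor$. We set aside a *reservoir* $\mathcal R$, consisting of the first $3r$ spins with $|\epsilon_j|\ge W/2$. Its role is to balance the energy. Its contribution to $\Sigma$ is a sum with random signs, of size $\sqrt n/W\ll\omega$. We drop this contribution, so that $\Phi$ does not depend on the reservoir fields.

**Proposition 1.** *There are constants $B$ and $p$, depending only on $\eta$, with the following property. Let $n\le W\le\eta n^{3/2}/(500\,l^{3/2})$. Let $\Phi$ be any function, possibly disorder dependent, that satisfies $|\Phi|\le W$ and does not depend on the reservoir fields. For large $n$, with probability at least $1-\eta$, there is a rooted tree $\mathcal N$ of distinct outer configurations such that:*

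*(a) every node is hot and has $|e(s)|\le\omega$;*

*(b) linked nodes differ in at most $p$ spins, and the depth is at most $n$;*

*(c) $|\mathcal N|\ge2^{(1-\eta)n}$;*

*(d) the Hamming distance from $\alpha$ to the root is at most*

$$
m=4\,l^{3/2}\,W/\sqrt n .\tag{9}
$$

The proof is in Appendix A. The origin of Eq. (9) is simple. A well-chosen flip reduces $|\mathbf b|$ by $n^{-1/2}$, and a field of size $l^{3/2}W/n$ has to be removed. Once the core is hot, most other spins can be flipped without violating Eq. (6), and a few reservoir flips restore the energy each time.

### B. Transition amplitudes

Consider flipping a set $A$ of $k$ outer spins, with at least one outer spin not in $A$. In lowest order, the amplitude is the following operator on the core:

$$
\hat M=\sum_{\text{orderings of }A}\hat T\hat G_{k-1}\hat T\cdots\hat G_1\hat T,\qquad \hat G_h=\big[E-U(s^{(h)})-\hat H_C(s^{(h)})\big]^{-1}.\tag{10}
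$$

Here $s^{(h)}$ is the configuration after $h$ flips. For noninteracting spins, the $k!$ terms cancel exactly on the energy shell. A single path is therefore not automatically a valid estimate. The next statement, proved in Appendix B, shows how much survives.

**Proposition 2.** *Fix the starting configuration, the set $A$, one ordering of $A$, the energy $E$, and core states $a,a'$. Choose them independently of the couplings $V^{x,y}_{ij}$ between outer spins. Then, for every $x>0$,*

$$
\big|\langle a'|\hat M|a\rangle\big|\ \ge\ x\,n^{-k/2}\,\big|\langle a'|\hat G_{k-1}\cdots\hat G_1|a\rangle\big|\tag{11}
$$

*with probability at least $1-\pi^{k/2}x$. The resolvents on the right belong to the chosen ordering.*

Interference thus costs at most a power of $n$ per flip, on or off the energy shell.

## IV. Delocalization of a typical state

### A. Ergodicity of the network

By assumption (i), each node of $\mathcal N$ is a chaotic grain with $2^l$ levels. Property (a) places the available energy in the middle of its spectrum, where the density of states is $\nu\sim2^l/(\omega\sqrt l)$.

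Across a link with $k\le p$ flips, $|\delta\mathbf b|^2$ is distributed as $(8k/n)\chi^2_{3l}$. For the value of $\kappa$ chosen below, a union bound over the $O(n^p)$ possible moves gives $|\delta\mathbf b|\sim\omega$ on all links. Neighboring core Hamiltonians therefore differ by a perturbation of the order of their own energy unit. Their eigenstates, at an energy difference $\lesssim\omega$, have mean squared overlap

$$
\big\langle\,|\langle a'|a\rangle|^2\,\big\rangle\sim\frac1{\nu\omega}.\tag{12}
$$

The intermediate configurations of a link are generically off shell by much more than the core bandwidth, and by at most $O(W)$. Each $\hat G_h$ then acts as a number of modulus $\gtrsim1/W$. Proposition 2 with $x=n^{-2p}$, together with $W\le n^{3/2}$, gives

$$
|\langle a'|\hat M|a\rangle|\ge n^{-4p}\,|\langle a'|a\rangle| .\tag{13}
$$

The failure probability is $O(n^{-2p})$. It remains small after summing over the $n$ links of a path and the $O(n^{p-1})$ choices of reservoir spins for each link. Removing the paths that contain a weaker link does not affect the entropy in (c).

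The dimensionless conductance of a link is its golden-rule rate divided by the level spacing of a grain. Equations (12) and (13) give

$$
g\sim\nu^2\big\langle\,|\langle a'|\hat M|a\rangle|^2\,\big\rangle\gtrsim n^{-8p}\,\nu/\omega\gtrsim n^{-8p}\,2^l .\tag{14}
$$

Since $p$ does not depend on $\kappa$, we may choose $\kappa=(8p+3)/\ln2$. Then $g\gtrsim n^3$. This is why a core of logarithmic size suffices: its level density is exponential in $l$, while the amplitudes are only polynomially small in $n$.

Chaotic grains coupled by tunneling are described by a nonlinear sigma model on the graph, with coupling $g$ on each link [12]. Fluctuations of the field between two nodes are controlled by the resistance between them. By (b), this resistance is at most $2n/g\ll1$. The network is therefore in the zero-mode, ergodic regime. The multifractality of finite trees [13] concerns the opposite limit of large depth at fixed $g$.

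The level spacing of the hybridized states is

$$
\delta\sim\frac1{\nu|\mathcal N|}\le2^{-(1-\eta)n}.\tag{15}
$$

Fock space contains many links and nodes that we have omitted. Extra links lower the resistances. Dead ends lengthen the dwell times but leave the resistances unchanged, because they reduce matrix elements and level spacings together [8].

### B. Decay of the initial state

By Eq. (7), the initial state is close to a single dressed basis state. It couples to the root of $\mathcal N$ through a process with $k\le m$ flips. Each ergodic eigenstate has weight $1/|\mathcal N|$ on the root, and this factor cancels against the one in Eq. (15). The golden-rule width of the initial state is thus

$$
\Gamma\sim\nu\,\big\langle\,|\langle a'|\hat M|a\rangle|^2\,\big\rangle,
$$

where $a$ is the initial core state and $a'$ runs over on-shell core eigenstates at the root.

Every denominator in Eq. (10) has norm at most $O(nW)\le n^3$. Hence the vector $\hat G_{k-1}\cdots\hat G_1|a\rangle$ has norm at least $n^{-3m}$. This vector lies in a space of dimension $2^l$, and by assumption (i) the states $a'$ are generic with respect to it. Projecting onto them costs a factor whose logarithm is at most a power of $l$. That is negligible, since $m>\sqrt n$.

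We now apply Proposition 2 with $x=n^{-m/2}$. The failure probability is at most $(\pi/n)^{m/2}$, which survives the sum over choices of reservoir spins. The amplitude is at least $n^{-4m}$ up to the factor just discussed, so

$$
\Gamma\gtrsim n^{-9m}=\exp\!\left(-36\,l^{3/2}\,\frac{W\ln n}{\sqrt n}\right).\tag{16}
$$

The initial state dissolves into the network if $\Gamma\gg\delta$. Since $\delta\le e^{-0.6n}$, it suffices that $\Gamma\gtrsim e^{-n/2}$. This holds for

$$
W\le W_*(n)=\frac{n^{3/2}}{72\,l^{3/2}\ln n}\ \propto\ \frac{n^{3/2}}{\ln^{5/2}n}.\tag{17}
$$

For large $n$, this range satisfies the condition of Proposition 1. We have made no attempt to optimize the constants.

### C. Long-time imbalance

At long times, the state is spread over the ergodic component that contains $\mathcal N$. The weight of a basis state in this component is proportional to its local density of states at the initial energy. The network alone contributes $\nu|\mathcal N|\ge2^{(1-\eta)n}$, and the share of $\alpha$ itself is at most $\delta/\Gamma\ll1$.

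By Hoeffding's inequality, at most $2^ne^{-\eta n}$ basis states have an imbalance above $\sqrt{2\eta}$. Their energies relative to $\alpha$ are random on the scale $W$, so their mean local density of states is below unity. Their total share is therefore at most of order $e^{-(1-\ln2)\eta n}$. Including the samples in which Proposition 1 fails, we obtain

$$
\overline{\mathcal I}_\infty\le\sqrt{2\eta}+\eta+o(1),\qquad n\ll W\le W_*(n).\tag{18}
$$

For $\eta=0.05$, the right-hand side is below $1/2$, which gives Eq. (2). Smaller values of $\eta$ change only the prefactor of $W_*$. Hence $\overline{\mathcal I}_\infty\to0$ whenever $n\ll W\ll n^{3/2}/\ln^{5/2}n$. The localized-phase prediction of Ref. [7] in this range, for $W\gg n\ln n$, is instead $1-\overline{\mathcal I}_\infty\sim1/W$.

## V. Phase diagram of the MBL transition

### A. Time scales

Equation (16) bounds the lifetime $\tau$ of the initial state by a stretched exponential,

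$$
\ln\tau\lesssim\frac W{\sqrt n}\,\ln^{5/2}n .\tag{19}
$$

At $W\sim W_*$, this bound becomes exponential in $n$, like the Heisenberg time.

The scale $n^{3/4}$ of Ref. [7] keeps its meaning as the disorder at which typical states lose their low-order resonances. We expect it to mark the end of relaxation on polynomial time scales. Between $n^{3/4}$ and $W_*$, the system should look localized for a very long time and then thermalize.

There is no conflict with the simulations of Ref. [7], which reach $n=16$. The window $n\ll W\le W_*$ opens only when $\sqrt n\gg l^{3/2}\ln n$, far beyond such sizes. Those data therefore probe the resonances of typical states and cannot be extrapolated to the asymptotic threshold.

### B. Is the exponent 3/2 sharp?

It is sharp for the present mechanism. With high probability, the interaction field on every spin is $O(\sqrt n)$ in every basis state, while $\min_i|\epsilon_i|\sim W/n$. For $W\gg n^{3/2}$, no spin can be brought to resonance anywhere in Fock space.

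A heuristic count suggests that pair resonances do not extend the range. Only pairs with $\big||\epsilon_i|-|\epsilon_j|\big|\lesssim\sqrt n$ can ever resonate. For $W\ge n^{3/2}$, each spin has at most $O(\ln n)$ such partners. The pair amplitude is $M_{ij}\sim n^{-1/2}(|t_i|+|t_j|)/|\epsilon_i|$, and each preceding flip randomizes the detuning by $n^{-1/2}$. The expected number of resonant continuations from any state is thus at most of order

$$
\ln n\sum_i\frac{|t_i|}{|\epsilon_i|}\le\ln n\,\Big(\sum_i|t_i|^2\Big)^{1/2}\Big(\sum_i\epsilon_i^{-2}\Big)^{1/2}\lesssim\frac{n^{3/2}\ln n}{W}.
$$

We used $\sum_i|t_i|^2=O(n)$, which holds in all basis states. This leads us to conjecture that $W_c(n)=n^{3/2+o(1)}$. Higher-order processes would have to be controlled to establish it.

### C. Other quantum-dot models

The following are estimates. We have not repeated the proofs for these models.

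Consider a dot with $K$ first-order transitions out of each basis state. Suppose that their amplitudes and the diagonal pair couplings are all of order $V$. Build the core from $l$ disjoint transitions with the smallest detunings, which are at most $\sim lW/K$.

Each such transition is a pseudospin with transverse field $\sim V$ and Ising couplings $\sim V$ to the others. When the longitudinal fields are tuned down to $V\sqrt l$, a core state has $\sqrt l\gg1$ resonances, and each of them shifts the others by $V$. The core is then ergodic by the criterion of Ref. [4].

Each outer move changes a detuning by $\sim V$, so the tuning distance is $m\sim l^{3/2}W/(KV)$. The condition $m\ln n\lesssim n$ gives

$$
W_c\gtrsim\frac{nKV}{\ln^{5/2}n}.\tag{20}
$$

The model (3) follows the same formula with $K=n$ and $V=n^{-1/2}$.

| Model | $K$ | $V$ | RRG-based upper bound | Eq. (20) |
|---|---|---|---|---|
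| Single-spin-flip dot | $n$ | $n^{-1/2}$ | $n\ln n$ [7] | $n^{3/2}/\ln^{5/2}n$ |
| Two-spin-flip dot | $n^2$ | 1 | $n^2\ln n$ [5] | $n^3/\ln^{5/2}n$ |
| Fermionic dot | $n^4$ | 1 | $n^4\ln n$ [5] | $n^5/\ln^{5/2}n$ |

## VI. Summary and outlook

We have studied the infinite-time imbalance of the single-spin-flip QD model. Interaction fields can turn about $\ln n$ spins into a chaotic core, and the configurations in which this happens form a connected network of nearly maximal entropy. Under the assumptions of Sec. II C, a typical state decays into this network for disorder up to $n^{3/2}/\ln^{5/2}n$. The asymptotic threshold thus lies above the whole window (1). The RRG estimate is not an upper bound, because it gives every vertex the statistics of a typical one.

Two problems remain open. One is to prove the hybridization steps for a Hamiltonian with only $O(n^2)$ random parameters. The other is to establish localization for $W\ge n^{3/2+\varepsilon}$.

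If Eq. (2) is sharp, it also affects the transition width. The threshold of a given sample is then set by its $l$ smallest fields and fluctuates by a relative amount $l^{-1/2}$. The width would shrink only as $(\ln n)^{-1/2}$, far more slowly than the Harris-type bound $(2n)^{-1/2}$ of Ref. [7] requires.

## Appendix A: Proof of Proposition 1

Put $\vartheta=\eta^2/50$ and $q=\lceil10+4/\vartheta\rceil$. Among the outer spins outside $\mathcal R$, let the first $r$ form a *tuning pool*, and call the rest *free*. For large $n$, the number of free spins is $f\ge(1-0.4\eta)n-l$.

We condition on the labels of the reservoir spins and on $|\epsilon_j|$ for all other spins. The signs of the latter are then independent and fair. The reservoir fields are independent and uniform on $W/2\le|\epsilon|\le W$.

### 1. Typical events

The following statements hold with probability $1-o(1)$.

- The core fields obey $|\epsilon_c|\le2lW/n$, and $|n^{-1/2}\sum_j\mathbf u_j|\le3\sqrt l$. Hence $|\mathbf b(\alpha)|\le3l^{3/2}W/n$.
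- All $|\mathbf u_j|^2\le12l$. Indeed, $\mathrm{Prob}(\chi^2_{3l}>6l)\le e^{-0.46l}$ and $\kappa\ge3$.
- The matrix $V^z$ has norm at most $3\sqrt n$. The interaction part of $U$ therefore varies by at most $3n\le3W$ over all configurations.
- For every unit vector $\mathbf v\in\mathbb R^{3l}$ and each sign, at least $r/10$ pool spins have $\mathbf v\cdot\mathbf u_j\ge1$ and that sign of $\epsilon_j$.

For the last statement, note that each half-space $\{\mathbf v\cdot\mathbf u\ge1\}$ has probability above $0.23$, and each sign class contains about $r/2$ spins. By the Vapnik–Chervonenkis theorem [14], the empirical frequencies of all half-spaces in dimension $d$ converge uniformly to their probabilities when $d/r\to0$.

### 2. Tuning the core

Suppose that $|\mathbf b|\ge24l/\sqrt n$. Flip an unused pool spin with $\mathbf u_j\cdot\mathbf b\ge|\mathbf b|$. Choose it so that $\epsilon_j$ is opposite in sign to the sum of the fields flipped so far. The new vector $\mathbf b'=\mathbf b-2\mathbf u_j/\sqrt n$ satisfies

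$$
|\mathbf b'|^2\le|\mathbf b|^2-\frac{4|\mathbf b|}{\sqrt n}+\frac{48l}{n}\le\Big(|\mathbf b|-\frac1{\sqrt n}\Big)^2 .
$$

After at most $3l^{3/2}W/\sqrt n$ flips, we reach $|\mathbf b|<24l/\sqrt n$. The assumed bound on $W$ makes this number smaller than $r/10$, so a suitable spin is always available. The sum of the flipped fields never exceeds $W$ in modulus. The pool spins stay fixed from now on.

### 3. Branching

Define the region and the increments

$$
\mathcal D=\Big\{(y,\mathbf y):\ |y|\le\frac W\vartheta,\ \ |\mathbf y|\le R=\frac{l}{\vartheta\sqrt n}\Big\},\qquad \Delta_j=\Big(\epsilon_j,\frac{2\mathbf u_j}{\sqrt n}\Big).
$$

Draw an auxiliary point $P$ uniformly from $\mathcal D$, and go through the free spins in order. If $P+\Delta_j\in\mathcal D$, the process branches. In one branch, $j$ is left alone. In the other, $j$ is flipped and $P$ is replaced by $P+\Delta_j$. If $P+\Delta_j\notin\mathcal D$, spin $j$ is left alone.

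On every branch, the flipped free fields sum to at most $2W/\vartheta$ in modulus, and $\mathbf b$ changes by at most $2R$.

Select a random path by tossing a fair coin at each branching. The increments are independent and symmetric. After averaging over them, $P$ performs a Markov chain with symmetric transition kernels, so it remains uniform in $\mathcal D$.

Let $v_d$ be the volume of the unit ball in dimension $d=3l$. A shift by $\mathbf w$ moves at most a fraction $|\mathbf w|v_{d-1}/(Rv_d)\le|\mathbf w|\sqrt d/R$ of a ball of radius $R$ outside it. Also, the mean of $|2\mathbf u_j/\sqrt n|$ is at most $\sqrt{24l/n}$. The probability that a given step does not branch is therefore at most

$$
\frac\vartheta2+\frac{\sqrt{24l/n}\,\sqrt{3l}}{R}\le9\vartheta .
$$

By Markov's inequality, the path has more than $\eta n/2$ nonbranching steps with probability at most $18\vartheta/\eta=0.36\eta$.

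### 4. Matching the energy

Take one configuration from step 3, and additionally flip a set $A\subset\mathcal R$ of $q$ spins. Then

$$
e=x_A+\sum_{j\in A}\epsilon_j,\qquad|x_A|\le(5+2/\vartheta)W\le qW/2 ,
$$

where $x_A$ does not depend on the reservoir fields. The four contributions to $x_A$ come from the pool, the free spins, the interaction energy, and $\Phi$.

For $q\ge4$, the density of a sum of $q$ reservoir fields is continuous and positive on $(-qW,qW)$. To see this, note that the supports for consecutive numbers of positive terms have length $qW/2$ and are displaced by $3W/2$. A given $A$ thus achieves $|e|\le\omega$ with probability between $c_q\omega/W$ and $2\omega/W$, where $c_q>0$.

Disjoint sets succeed independently. Two distinct overlapping sets both succeed with probability at most $(2\omega/W)^2$, because each contains a field absent from the other.

Split $\mathcal R$ into three groups of size $r$, and let $N$ count the successful sets inside one group. Since $W/\omega\le n^2$ and $q\ge4$, we have $\overline N\gg n$. A fraction $O(1/r)$ of the pairs of sets overlap. Therefore

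$$
\mathrm{Prob}(N=0)\le\frac{\mathrm{Var}\,N}{\overline N^{\,2}}\le\frac1{\overline N}+O(1/r)=O(1/n).
$$

The three groups are independent, so all of them fail with probability $O(n^{-3})$. The random path does not depend on the reservoir fields and visits at most $n$ configurations. It meets a failure with probability $O(n^{-2})$. For each configuration without failure, we fix one successful set $A$.

### 5. Counting the nodes

Call a path *good* if the events of step 1 hold, it meets no failure in step 4, and it has at most $\eta n/2$ nonbranching steps. For large $n$, the random path fails to be good with probability below $\eta/2$. By Markov's inequality, with probability at least $1-\eta$ over the disorder and the initial point $P$, the good paths carry at least half of the coin-toss measure.

Each good path has measure at most $2^{-f+\eta n/2}$. There are thus at least $2^{f-\eta n/2-1}\ge2^{(1-\eta)n}$ of them, and they end in distinct configurations.

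Let $\mathcal N$ consist of all configurations on good paths, each completed by its set $A$. The parent of a node is obtained by undoing its last free flip and changing $A$ accordingly. This gives (c), and (b) with $p=2q+1$.

The reservoir flips change $\mathbf b$ by at most $2q\sqrt{12l/n}$, which is below $l/\sqrt n$ for large $n$. So (a) holds with $B=25+2/\vartheta$. The root is at distance at most $3l^{3/2}W/\sqrt n+q\le m$ from $\alpha$, which is (d). ∎

## Appendix B: Proof of Proposition 2

Let $s$ be the starting configuration and $j_1,\dots,j_k$ the chosen ordering. Give the label $0$ to an outer spin not in $A$. In Eq. (10), each $j\in A$ is flipped exactly once, with amplitude

$$
\frac1{\sqrt n}\sum_{i\ne j}Z_i\,\zeta_{ij},\qquad\zeta_{ij}=\tfrac12\big(V^x_{ij}+\mathrm i\,s_jV^y_{ij}\big).
$$

The $\zeta_{ij}$ are independent standard complex Gaussians, and they do not enter the resolvents. Put $\xi_1=s_0\zeta_{0j_1}$. For $h\ge2$, make the unitary change of variables

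$$
\xi_h=\frac{s_0\zeta_{0j_h}-s_{j_{h-1}}\zeta_{j_{h-1}j_h}}{\sqrt2},\qquad
\xi_h'=\frac{s_0\zeta_{0j_h}+s_{j_{h-1}}\zeta_{j_{h-1}j_h}}{\sqrt2}.
$$

Consider the terms $i=0$ and $i=j_{h-1}$ in the amplitude for flipping $j_h$. They add up to $\sqrt{2/n}\,\xi_h$ if $j_{h-1}$ has already been flipped, and to $\sqrt{2/n}\,\xi_h'$ otherwise.

Fix all variables except $\xi_1,\dots,\xi_k$. Then $F=\langle a'|\hat M|a\rangle$ has degree at most one in each $\xi_h$. The monomial $\xi_1\cdots\xi_k$ arises only when each $j_{h-1}$ precedes $j_h$, that is, only from the chosen ordering. Its coefficient is

$$
F_0=2^{(k-1)/2}\,n^{-k/2}\,\langle a'|\hat G_{k-1}\cdots\hat G_1|a\rangle .
$$

If $F_0=0$, there is nothing to prove. Otherwise, we use that a standard complex Gaussian $\xi$ and any $w\in\mathbb C$ satisfy

$$
\overline{|\xi+w|^{-1}}\le\overline{|\xi|^{-1}}=\sqrt\pi ,
$$

because both the Gaussian density and $|\xi|^{-1}$ decrease radially. Integrating over $\xi_1,\dots,\xi_k$ one at a time gives $\overline{|F|^{-1}}\le\pi^{k/2}/|F_0|$. Markov's inequality then yields $\mathrm{Prob}(|F|<x|F_0|)\le\pi^{k/2}x$, which implies Eq. (11). ∎
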